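# Long-time asymptotics of a propagating interface in the phase field model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flat interface that releases latent heat slows down as it advances into a weakly supercooled phase. We prove its long-time laws of motion in the phase field model, with all parameters fixed, for open sets of initial data. Below unit supercooling, the position is $\sqrt{2Ct}+R_0$ with an explicit shift $R_0$, followed by corrections whose exponents are the roots of an explicit equation. These corrections are missed by an expansion in powers of the velocity. We also determine the interface temperature, correcting an earlier perturbative formula. At unit supercooling, the position grows as $t^{2/3}$ if the effective kinetic coefficient is positive, and as $t^{3/4}$ if this coefficient vanishes and the next one is positive. All hypotheses are verified for the standard quartic free energy.

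## 1. Introduction

A crystal can grow into its melt only as fast as the latent heat is absorbed or carried away [1]. The phase field model describes this process by coupling an order parameter to the temperature [2,3]. The motion of a flat interface is controlled by
$$\Delta=c_p(T_c-T_m)/L,$$
where $T_c$ is the transition temperature, $T_m$ the temperature of the distant melt, $c_p$ the specific heat and $L$ the latent heat. For $\Delta>1$ there are travelling waves [4]. Simulations give an interface position $R(t)\propto t^{1/2}$ for $\Delta<1$. At $\Delta=1$ they give either a velocity close to $t^{-0.3}$ or a constant velocity, depending on the ratio of the two diffusivities [5].

The theory of the decelerating interface in this model has been formal. Hiraizumi and Sasa [6] expanded a scaling ansatz in the velocity for $\Delta<1$. They obtained the prefactor of $t^{1/2}$ and a shift of the interface temperature proportional to the velocity. A later numerical study treated finite systems [7]. The law $t^{2/3}$ at $\Delta=1$ was derived by asymptotic methods in [8,9]. Rigorous long-time results are available for Stefan problems [10,11], and the phase field model is known to converge to sharp-interface models on finite time intervals as the interface width tends to zero [12]. Neither type of result controls a fixed phase field model as $t\to\infty$. We know of no earlier proof that it has a solution obeying either power law.

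Here we prove that such solutions exist and are stable, and we go beyond the known formal results. For $\Delta<1$ and a distant solid at temperature $T_c$, for example, we obtain
$$R(t)=\sqrt{2Ct}+R_0+R_1t^{-\mu/2}+O(t^{-1/2+\delta})\tag{1}$$
in dimensionless units, for every $\delta>0$. The exponent $\mu$ is the unique root in $(0,1)$ of $D_\mu(-\sqrt C)=0$, where $D_\mu$ is the parabolic cylinder function. For $\Delta=1$ we obtain
$$R(t)\sim\Big(\frac{9}{8\beta_1}\Big)^{1/3}t^{2/3}\quad(\beta_1>0),\qquad R(t)\sim\frac{4\,t^{3/4}}{3(4\beta_2)^{1/4}}\quad(\beta_1=0<\beta_2),\tag{2}$$
with explicit coefficients $\beta_1,\beta_2$. We have not found the correction in (1) or the second law in (2) in the literature on this model.

The main step is to show that a slow interface is also smooth in time, on nearly the diffusive time scale. Weak estimates based on enthalpy conservation then become pointwise estimates of the velocity.

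## 2. Phase field model

We use the model of [6], with lengths measured in units of the interface width and with unit thermal diffusivity. The order parameter $\phi$ and the temperature $\theta=c_p(T-T_c)/L$ obey
$$\alpha\phi_t=\phi_{xx}-F(\phi,\theta),\qquad \theta_t=\theta_{xx}+\phi_t,\tag{3}$$
where $\alpha>0$ and $F=\partial_\phi f$ for a smooth free energy density $f$. The pair $(\phi,\theta)$ tends to $(1,-\Pi)$ as $x\to-\infty$ and to $(0,-\Delta)$ as $x\to\infty$. We take $\Pi\ge0$ and $0<\Delta\le1$.

The double-well assumptions are as follows.

- $F(0,\theta)=F(1,\theta)=0$ for all $\theta$.
- For some $\nu>0$, $F_\phi(0,\theta)>4\nu^2$ on $[-\Delta,0]$ and $F_\phi(1,\theta)>4\nu^2$ on $[-\Pi,0]$.
- $f(\phi,0)>f(0,0)=f(1,0)$ for $0<\phi<1$, and $j\equiv\int_0^1F_\theta(\phi,0)\,d\phi>0$.

Let $\Phi(y)$ be the equilibrium interface. It solves $\Phi''=F(\Phi,0)$, decreases from $1$ to $0$, and has $\Phi(0)=1/2$. With $(\cdot,\cdot)$ the $L^2$ product, set
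$$p=-\Phi',\qquad I=(p,p),\qquad g=F_\theta(\Phi,0),\qquad H=-\partial_y^2+F_\phi(\Phi,0).$$
Then $p,g=O(e^{-2\nu|y|})$ and $(g,p)=j$. The operator $H$ is nonnegative, and $0$ is a simple isolated eigenvalue with eigenfunction $p$.

We also assume that the equilibrium interface has no growing or oscillating mode.

**(S)** If $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$, then $(\alpha\lambda+H)\Psi+g\lambda(\lambda-\partial_y^2)^{-1}\Psi=0$ has no nonzero solution in $L^2$.

Appendix C proves (S) for every $f$ when $\alpha$ is large enough. It also proves (S) for all $\alpha>0$ in the quartic model
$$F=\phi(1-\phi)(1-2\phi+\kappa\theta),\qquad 0<\kappa<1.\tag{4}$$
This is the whole range of $\kappa$ in which the melt remains linearly stable down to $\Delta=1$.

Finally, define
$$\Gamma_-(y)=\int_{-\infty}^y(1-\Phi),\qquad\Gamma_+(y)=\int_y^\infty\Phi,\qquad d=\Gamma_+(0)-\Gamma_-(0),$$
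$$\beta_1=\frac{\alpha I-(gp,\Gamma_-)}{j},\qquad \ell=\frac{(gp,y)}{j}.$$
The number $\beta_1$ is the thin-interface kinetic coefficient of Karma and Rappel [13]. When it vanishes, the next coefficient $\beta_2$ is given by (B.3). For the model (4), $\Phi=1/(1+e^y)$, $\Gamma_-=-\ln\Phi$, $d=\ell=0$, and
$$\beta_1=\frac\alpha\kappa-\frac56,\qquad \beta_2\big|_{\alpha=5\kappa/6}=\frac{\pi^2-3}{6}-\frac{4\pi^2-21}{18}\kappa>0.\tag{5}$$

## 3. Results

### 3.1. Statements

We define the position $R(t)$ by
$$y=x-R(t),\qquad \phi=\Phi(y)+\psi(y,t),\qquad(\psi,p)=0,$$
and write $v=\dot R$. From now on, fields are functions of $(y,t)$. We shall find $\psi=O(v)$ at late times, so the level set $\phi=1/2$ lies within $O(v)$ of $R$.

In each regime we specify a reference velocity $\varepsilon(t)$. The clock starts at a large time $t_0$, so that $\varepsilon_0=\varepsilon(t_0)$ is small. For a constant $M$, the initial data satisfy
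$$|\partial_y^n\psi|\le M\varepsilon_0e^{-\nu|y|}\ \ (0\le n\le3),\qquad |\theta(0)|+|\partial_y^n\theta|\le M\varepsilon_0\ \ (1\le n\le3).\tag{6}$$

For $\Delta<1$, determine $a>0$ and $A\in[0,1)$ from
$$\Delta=(1-A)an_+,\qquad\Pi=Aan_-,\qquad n_\pm=\int_0^\infty e^{-z^2/2\mp az}dz.\tag{7}$$
There is a unique solution, because $an_+$ and $an_-$ increase with $a$ and have ranges $(0,1)$ and $(0,\infty)$. Put $C=a^2$, $A_-=A$, $A_+=A-1$, and
$$\varepsilon=\frac a{\sqrt{2t}},\qquad X=a+\frac y{\sqrt{2t}},\qquad\rho=e^{(X^2-a^2)/2},\qquad\theta_*=aA_\pm\int_a^X\rho^{-1}\quad(\pm y>0).$$
The function $\theta_*$ is the classical similarity solution of the Stefan problem, and is the leading term in [6]. We choose the origin of $x$ so that $R(t_0)=a\sqrt{2t_0}$. The conserved excess enthalpy is
$$\mathcal M=\int\big[\theta-\phi+\Delta+(1+\Pi-\Delta)1_{x<0}\big]dx.$$
We also set $b_-=-\beta_1-\ell A$, $b_+=b_-+d$, and
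$$\mathcal K(\mu)=D_\mu(a)D_\mu(-a)-a(1-A)D_{\mu-1}(a)D_\mu(-a)+aAD_\mu(a)D_{\mu-1}(-a).$$

**Theorem 1.** *Let $\Delta<1$. Fix any $M$, and let $t_0$ be sufficiently large. If the initial data satisfy (6) and $|\theta-\theta_*|\le M\varepsilon_0(1+\varepsilon_0|y|)^{-3}$, then the solution is global and $\sup_y(|\psi|+|\theta-\theta_*|)\to0$. For every $\delta>0$,*
$$v=\sqrt{C/2t}+O(t^{-1+\delta}),\qquad\theta(0,t)=-\big[\beta_1+\ell A+\Gamma_-(0)\big]v+O(t^{-1+\delta}),\tag{8}$$
$$R=\sqrt{2Ct}+R_0+\sum_\mu P_\mu(\ln t)\,t^{-\mu/2}+O(t^{-1/2+\delta}),\tag{9}$$
$$R_0=\frac{a(b_+n_++b_-n_-)-d-\mathcal M}{1+\Pi-\Delta}.\tag{10}$$
*The sum runs over the finitely many zeros of $\mathcal K$ with $0<\operatorname{Re}\mu<1$, and the $P_\mu$ are polynomials depending on the data. For $M$ large enough, each $P_\mu$ is nonzero on an open set of these data.*

*If $\Pi<\Delta$, then $\mathcal K$ has a zero in $(0,1)$. If $\Pi=0$, the sum has exactly one term and (9) takes the form (1).*

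**Theorem 2.** *Let $\Delta=1$. Suppose that either $\beta_1>0$, in which case put $k=1$, or $\beta_1=0<\beta_2$, in which case put $k=2$. Define*
$$\varepsilon(t)=[(k+2)\beta_kt]^{-1/(k+2)}.$$
*Fix any $M$, and let $t_0$ be sufficiently large. Suppose that the initial data satisfy (6) and*
$$|\theta+1-e^{-\varepsilon_0y}|\le M\varepsilon_0e^{-3\varepsilon_0y/4}\qquad(y>0),$$
$$|\theta|\le M\varepsilon_0e^{\varepsilon_0|y|/2},\qquad-\Pi-M\varepsilon_0\le\theta\le M\varepsilon_0\qquad(y<0).$$
*Then the solution is global, and $v=\varepsilon[1+O(\varepsilon^{1/5})]$ as $t\to\infty$. In particular, (2) holds.*

For large $M$, admissible data are obtained by smoothing the leading-order temperature on the unit scale and adding perturbations of order $\varepsilon_0$. Openness refers to the weighted norms in the hypotheses. For the model (4), Theorem 1 applies for all $\alpha$. Theorem 2 gives $t^{2/3}$ for $\alpha>5\kappa/6$ and $t^{3/4}$ for $\alpha=5\kappa/6$.

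Theorem 1 confirms the leading order of [6] and changes two of its further conclusions.

First, for the model (4), equation (8) gives $\theta(0,t)/v\to-\alpha/\kappa+5/6-\ln2$. Equation (A.3) of the arXiv version of [6] gives $-\alpha/\kappa+\ln2-1/4$ instead. The difference arises because [6] inserts the piecewise linear outer temperature into the interface layer, where the true temperature is rounded at the same order.

Second, the expansion $\ddot R/\dot R^3=-1/C+O(\dot R^2)$ in [6] would integrate to $R=\sqrt{2Ct}+\mathrm{const}+O(t^{-1/2}\ln t)$. By (9), this fails on an open set of data whenever $\Pi<\Delta$.

### 3.2. The law at the interface

Let $S$ be the time derivative of $\phi$ at fixed $x$, and put
$$N=F(\Phi+\psi,\theta)-F(\Phi,0)-F_\phi(\Phi,0)\psi-g\theta,\qquad\mathcal P=\partial_t-\partial_y^2-v\partial_y.$$
Equation (3) becomes
$$S=\psi_t+vp-v\psi_y=-\alpha^{-1}(H\psi+g\theta+N),\qquad\mathcal P\theta=S.\tag{11}$$
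Projection onto $p$ gives
$$\alpha v\,[I+(\psi,p')]=-(p,g\theta+N).\tag{12}$$
The enthalpy $h=\theta+1-\phi$ satisfies $h_t=q_y$, where $q=\theta_y+vh$.

For $u=(\psi,\theta)$ we use the norm
$$\|u\|_*=\|\psi\|_\infty+\|\psi_y\|_\infty+|\theta(0)|+\|\theta_y\|_\infty.$$
Put $\omega=(\varepsilon\ln\varepsilon)^{-2}$, $t_1=t_0+\omega(t_0)$ and $t_2=t_0+2\omega(t_0)$. Both theorems are proved by continuation in a final time $t_f\ge t_2$, under the provisional assumption
$$|v/\varepsilon-1|\le\gamma\qquad(t_2<t<t_f),\tag{13}$$
where $\gamma\le1/10$ is a small constant.

In the proofs, constants in $\lesssim$ and $O(\cdot)$ may depend on $M$, but not on $t_0$ or $t_f$. The symbol $O(\varepsilon^{n-})$ means $O(\varepsilon^{n-\delta})$ for every $\delta>0$.

**Lemma.** *For small $\varepsilon_0$, the solution exists beyond $t_2$. Under (13) it exists beyond $t_f$, $\theta$ is uniformly bounded, and*
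$$\|u\|_*+|v|\lesssim\varepsilon,\qquad|\psi|+|\psi_y|+|\psi_t|+|S|\lesssim\varepsilon e^{-\nu|y|}\qquad(t_0\le t\le t_f),\tag{14}$$
$$\|\partial_t^nu\|_*+|\partial_t^nv|\lesssim_n\varepsilon\omega^{-n}\qquad(t_1\le t\le t_f,\ n\ge1).\tag{15}$$

The proof is in Appendix A. We draw three consequences for $t\ge t_1$.

The geometric mean of the two bounds on $\psi_t$ gives
$$\psi_t=O(\varepsilon^{2-})e^{-\nu|y|/2}.\tag{16}$$

Next, suppose that $G(t)$ satisfies $|\partial_t^n\dot G|\lesssim_n\varepsilon\omega^{-n}$ for all $n\ge0$. This holds when $\dot G$ is a linear combination of $v$, $\varepsilon$ and $q(0,t)$. On any interval of length comparable to $\omega$, the Landau–Kolmogorov inequality with sufficiently many derivatives gives
$$\operatorname{osc}G=O(\varepsilon^{m-})\quad\Longrightarrow\quad\dot G=O(\varepsilon^{(m+2)-}).\tag{17}$$

Finally, we remove the contribution of the nearby latent heat from $\theta$ by setting
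$$U=v\int_{-\infty}^ye^{-v(y-y')}(1-\phi(y'))\,dy',\qquad\vartheta=\theta+U,\qquad b=\vartheta(0),\qquad\sigma=\vartheta_y(0).$$
Then $\vartheta_y+v\vartheta=q$, so $\sigma=q(0)-vb$. By (15), $q_y=\theta_t-\psi_t=O(\varepsilon^{3-})(1+|y|)$. Hence, for $|y|\le1/\varepsilon$,
$$\theta=b+\sigma y-U+O(\varepsilon|\sigma|y^2)+O(\varepsilon^{3-})(1+|y|)^3,\tag{18}$$
and $U=v\Gamma_-+O(\varepsilon^2)(1+|y|)^2$. We insert this into (12), where $(p,N)=O(\varepsilon^2)$ and the region $|y|>1/\varepsilon$ contributes an exponentially small amount. The result is
$$b=-\beta_1v-\ell q(0)+O(\varepsilon^2),\qquad\theta(0)=b-v\Gamma_-(0)+O(\varepsilon^2).\tag{19}$$

### 3.3. The case $\Delta<1$

**An integrated perturbation.** Put $r=R-a\sqrt{2t}$ and $w=\theta-\theta_*+\varepsilon\Gamma_\pm$ for $\pm y>0$. On each half-line $\Gamma_\pm''=p$ and $\theta_{*t}=\theta_{*yy}+\varepsilon\theta_{*y}$. Therefore
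$$\mathcal Pw=\dot r\theta_{*y}+\tilde S,\qquad\tilde S=\psi_t-v\psi_y+\dot rp-\varepsilon v\Gamma_\pm'+\dot\varepsilon\Gamma_\pm.$$
For $\pm y>0$, define
$$E=\int_{\pm\infty}^y(w-r\theta_{*y})\,dy',\qquad\Sigma=\int_{\pm\infty}^y\tilde S\,dy'.$$
Then $\mathcal PE=r\dot r\theta_{*y}+\Sigma$ and $E_y(\pm0)=w(\pm0)-\varepsilon A_\pm r$.

Conservation of enthalpy reads
$$\int(\theta-\theta_*)\,dy=(1+\Pi-\Delta)r+\mathcal M+d+\int\psi\,dy.$$
In terms of the jump $[E]=E(+0)-E(-0)$, this is
$$r=-[E]-\mathcal M-d+O(\varepsilon).\tag{20}$$
The hypotheses give $r(t_0)=0$ and $\mathcal M=O(1)$.

We next split off the tails of $E$, which need not be Gaussian. Let $\chi_0$ be a smooth cutoff equal to $1$ on $[-1,1]$. Let $E^f$ solve
$$\mathcal PE^f=\Sigma\,1_{|y|>1/\varepsilon},\qquad E^f(t_0)=(1-\chi_0(\varepsilon_0y))E(t_0)$$
on the whole line. At fixed $x$ this is the heat equation. Its initial value has sup norm $O(1)$, Lipschitz constant $O(\varepsilon_0)$ and $L^1$ norm $O(1/\varepsilon_0)$. Its source is $O(e^{-\nu/\varepsilon})$ in $L^1\cap L^\infty$. Thus, with $s=\frac12\ln(t/t_0)$,
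$$|E^f|\lesssim1,\qquad\sqrt{2t}\,|E^f_y|\lesssim e^{-s}.\tag{21}$$

In the variables $(X,s)$, the difference $\hat E=E-E^f$ satisfies
$$\hat E_s=\hat E_{XX}+X\hat E_X+2t\big[\dot r(\hat E_y+r\theta_{*y})+\Sigma1_{|y|<1/\varepsilon}\big],\tag{22}$$
$$\hat E_X(a\pm)=aA_\pm[\hat E]+\zeta_\pm,\qquad\zeta_\pm=\sqrt{2t}\,\big(w(\pm0)-E_y^f(0)\big)+aA_\pm(\mathcal M+d)+O(\varepsilon).$$
Its initial value has compact support, and the inhomogeneous terms are Gaussian or compactly supported. By uniqueness for the linear Neumann problem on each half-line, $\hat E$ belongs to $L^2(\rho\,dX)$.

**The spectrum.** Let $V$ be the space of functions that belong to $H^1(\rho\,dX)$ on each side of $a$. Write $\|\cdot\|_\pm$ for the two weighted $L^2$ norms and $Y_\pm=Y(a\pm)$. Integration by parts gives
$$\|Y'\|_\pm^2=\|Y'+XY\|_\pm^2+\|Y\|_\pm^2\pm a|Y_\pm|^2.\tag{23}$$
In particular, the norm of $V$ controls $\|XY\|_\pm$, so $V$ is compactly embedded in $L^2(\rho\,dX)$.

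Let $\mathcal L=-\partial_X^2-X\partial_X$, with the conditions $Y'_\pm=aA_\pm[Y]$. Its form is
$$\int\rho Y'\bar Z'\,dX+a[Y](A_+\bar Z_+-A_-\bar Z_-).$$
The trace inequality $|Y_\pm|^2\lesssim\|Y\|_\pm\|Y\|_V$ shows that this form is closed and sectorial on $V$. Hence $\mathcal L$ has compact resolvent, and $e^{-s\mathcal L}$ is analytic on $L^2(\rho\,dX)$ and on the dual space $V'$.

Suppose that $\mathcal LY=\mu Y$. Testing with $AY$ on the right and $(1-A)Y$ on the left gives
$$\operatorname{Re}\mu\,\big(A\|Y\|_+^2+(1-A)\|Y\|_-^2\big)=A\big(\|Y'\|_+^2-(1-A)a|Y_+|^2\big)+(1-A)\big(\|Y'\|_-^2+Aa|Y_-|^2\big).$$
For $0<A<1$, (23) implies $\operatorname{Re}\mu>0$.

For $A=0$ the operator is triangular. The right block is a Robin problem whose spectrum lies in $[1,\infty)$, by (23). The left block is a Neumann problem with positive simple eigenvalues. At most one of them is below $1$, by the min–max principle and (23) on the subspace $Y_-=0$.

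The solutions of the eigenvalue equation that decay on the two sides are $e^{-X^2/4}D_{\mu-1}(\pm X)$, with derivatives $\mp e^{-X^2/4}D_\mu(\pm X)$. The determinant of the two conditions at $a$ is $\mathcal K(\mu)$, up to a nonzero factor. We use
$$D_0(\pm a)=e^{-a^2/4},\qquad D_{-1}(\pm a)=e^{-a^2/4}n_\pm,\qquad D_\mu(x)=xD_{\mu-1}(x)+(1-\mu)D_{\mu-2}(x).$$
Together with (7), these give
$$\mathcal K(0)=e^{-a^2/2}(1+\Pi-\Delta)>0,\qquad\lim_{\mu\to1}\frac{\mathcal K(\mu)}{1-\mu}=e^{-a^2/2}(\Pi-\Delta).$$
Thus there is an eigenvalue in $(0,1)$ when $\Pi<\Delta$. For $\Pi=0$ it is the only one with real part below $1$, it is algebraically simple, and it satisfies the Neumann condition $D_\mu(-a)=0$.

Every eigenfunction with $\operatorname{Re}\mu<1$ has $[Y]\ne0$. Indeed, $[Y]=0$ implies $Y'_\pm=0$. Then (23) forces $Y=0$ on the right, and $Y_-=Y_-'=0$ forces $Y=0$ on the left.

**Global existence.** Put $|Y|_\rho=\|Y\|_++\|Y\|_-+|Y_+|+|Y_-|$. For small $s$, analyticity bounds the semigroup by $O(s^{-1/2})$ from $V'$ to $L^2(\rho\,dX)$, and by $O(s^{-1})$ from $V'$ to $V$. The trace inequality and the location of the spectrum then give, for some $\mu_0>0$,
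$$|e^{-s\mathcal L}Y|_\rho\le Ks^{-3/4}e^{-\mu_0s}\|Y\|_{V'}.\tag{24}$$

Write (22), including the boundary data $\zeta_\pm$, as $\hat E_s+\mathcal L\hat E=\mathcal F$ in $V'$. Integration by parts and (23) give $\|\hat E_X\|_{V'}\lesssim|\hat E|_\rho$. By (14) and (21), both $\zeta_\pm$ and $\sqrt{2t}\int|\Sigma|dy$ are $O(1)$. Using (20) for $r$, we find
$$\|\mathcal F\|_{V'}\le K|v/\varepsilon-1|\,|\hat E|_\rho+O(1),$$
where $K$ does not depend on $M$.

Initially $\|\hat E\|_V=O(1)$. The interval $[t_0,t_2]$ has length $O(|\ln\varepsilon_0|^{-2})$ in $s$. Duhamel's formula, (13) and (24) therefore yield
$$\sup|\hat E|_\rho\le O(1)+\big(K'\gamma+O(|\ln\varepsilon_0|^{-1/2})\big)\sup|\hat E|_\rho .$$
For small $\gamma$ and $\varepsilon_0$, we conclude that $|\hat E|_\rho$ and $r$ are $O(1)$.

Now (17) gives $v-\varepsilon=\dot r=O(\varepsilon^{2-})$ on $[t_1,t_f]$. This is strictly stronger than (13), so the solution and these estimates extend to all times.

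The same argument applies to the identity
$$\frac d{dt}\int_{-\infty}^0(\theta-\theta_*-\psi)\,dy=q(0)-A\varepsilon+\Pi\dot r.$$
The integral equals $E(-0)+\Pi r+O(\varepsilon)$ and is bounded. Hence $q(0)=A\varepsilon+O(\varepsilon^{2-})$, and (19) proves (8).

Also, $E$ is bounded in $L^2$ on unit intervals of $X$, while $|E_{XX}|\lesssim1/\varepsilon$ on each side. Interpolation gives $|E_X|\lesssim\varepsilon^{-3/5}$, so $\theta-\theta_*=O(\varepsilon^{2/5})$ uniformly.

**The expansion of $R$.** For $t\ge t_1$, (16), (19) and the estimates just proved give
$$w(\pm0)=\varepsilon b_\pm+O(\varepsilon^{2-}),\qquad\Sigma=O(\varepsilon^{2-})e^{-\nu|y|/2}.$$
It follows that
$$\|\mathcal F-\mathcal F_\infty\|_{V'}=O(e^{-s})+O(\varepsilon^{1-}).\tag{25}$$
Here $\mathcal F_\infty$ consists of the constant boundary data $ab_\pm+aA_\pm(\mathcal M+d)$. The term $O(e^{-s})$ comes only from the initial value of $E^f$.

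Let $E_\infty=\mathcal L^{-1}\mathcal F_\infty$ and $R_0=-[E_\infty]-\mathcal M-d$. Then $E_\infty'=a(b_\pm-A_\pm R_0)/\rho$. Integrating from $\pm\infty$ gives
$$[E_\infty]=-a(b_+n_++b_-n_-)+(\Pi-\Delta)R_0,$$
which proves (10).

For an eigenvalue with $\operatorname{Re}\mu<1$, let $Q_\mu$ be the spectral projection and set
$$Y_\mu=Q_\mu(\hat E|_{s=0}-E_\infty)+\int_0^\infty e^{s\mathcal L}Q_\mu(\mathcal F-\mathcal F_\infty)\,ds.\tag{26}$$
The integral converges by (25), since $\varepsilon=\varepsilon_0e^{-s}$. On the complement of these finitely many spectral subspaces, (24) holds for every $\mu_0<1$. Thus
$$\Big|\hat E-E_\infty-\sum_\mu e^{-s\mathcal L}Y_\mu\Big|_\rho=O(e^{-(1-\delta)s}).$$
Taking the jump and using (20) proves (9).

It remains to show that the terms in the sum occur. If $Y_\mu\ne0$, the leading coefficient of $P_\mu$ is proportional to the jump of an eigenfunction, so $P_\mu\ne0$. Choose a real smooth function $Y_0(X)$, supported in $0<|X-a|<1/a$, with $Q_\mu Y_0\ne0$. This is possible because an adjoint eigenfunction cannot vanish identically near $a$ on both sides.

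Take any data satisfying the hypotheses with a fixed constant $M_0$, and add $B\partial_yY_0$ to the temperature. The new data are admissible for some $M$ depending on $B$ and $M_0$. The change adds $BY_0$ to $\hat E|_{s=0}$, and leaves $\mathcal M$ and $E^f(t_0)$ unchanged. In (26), the interval $[t_0,t_1]$ and the term $O(\varepsilon^{1-})$ contribute $o(1)$ as $\varepsilon_0\to0$. All remaining terms, apart from $BQ_\mu Y_0$, are bounded independently of $B$. Choosing $B$ large and then $t_0$ large gives $Y_\mu\ne0$ on an open set. This proves Theorem 1. ∎

### 3.4. The case $\Delta=1$

**Temperature bounds.** We first show that
$$|\theta+1|\lesssim e^{-3\varepsilon y/4}\quad(y>0),\qquad|\theta|\lesssim\varepsilon e^{\varepsilon|y|/2}\quad(y<0).\tag{27}$$
We use the maximum principle for $\mathcal P\theta=S$, with $\theta(0)=O(\varepsilon)$ and the identity
$$\mathcal Pe^{-z(t)y}=(vz-z^2-\dot zy)e^{-zy}.$$

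On the right, $K(2e^{-3\varepsilon y/4}-e^{-\nu y})$ is a barrier when $v\ge0.9\varepsilon$, since $\dot\varepsilon<0$.

On the left we work in $-\varepsilon^{-3/2}<y<0$, where $\dot\varepsilon y=O(\varepsilon^{5/2})$. If $v\ge0.9\varepsilon$ and $-\varepsilon^2/10\le\dot\Lambda/\Lambda\le0$, then
$$W=\Lambda(t)\big(2e^{-\varepsilon y/2}-e^{\nu y/2}\big)\quad\text{satisfies}\quad\mathcal PW\ge\tfrac14\nu^2\Lambda e^{\nu y/2}.\tag{28}$$
If also $\Lambda\ge\varepsilon^2$, then $W$ exceeds $\sup|\theta|$ for $y\le-\varepsilon^{-3/2}$. We take $\Lambda=K\varepsilon$.

During $[t_0,t_2]$ we only know that $|v|\lesssim\varepsilon$. This is compensated by multiplying both barriers by $\exp[K'\varepsilon_0^2(\min(t,t_2)-t_0)]$, which is bounded. This proves (27).

**The heat stored in the melt.** For a function $z(t)$ with $|z/\varepsilon-1|\le1/10$, define
$$m_z=\int\min(1,e^{zy})\,h\,dy.$$
By (27), $m_z=\int_0^\infty(\theta+1)dy+O(1)$. Integrating $h_t=q_y$ by parts gives the exact identity
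$$\dot m_z=-z\Big[\theta(0)+v\int_{-\infty}^0e^{zy}(1-\phi)\,dy\Big]+z(z-v)\int_{-\infty}^0e^{zy}\theta\,dy+\dot z\int_{-\infty}^0ye^{zy}h\,dy.\tag{29}$$
In particular, $\dot m_\varepsilon=O(\varepsilon^2)$.

Put $c=1/m_\varepsilon$, so that $c(t_0)=\varepsilon_0+O(\varepsilon_0^2)$. Let $t_3=t_0+\varepsilon_0^{-5/2}$. The bound on $\dot m_\varepsilon$ shows that
$$c/\varepsilon=1+O(\varepsilon_0^{1/2})\qquad(t\le t_3).\tag{30}$$
We add $|c/\varepsilon-1|\le1/10$ to the provisional assumption (13). Then $\dot c=O(\varepsilon^4)$.

**The stored heat determines the velocity.** On $y>0$, let $w=\theta+1-e^{-cy}$. It satisfies
$$\mathcal Pw=c(c-v)e^{-cy}+\dot c\,ye^{-cy}+S,$$
together with
$$|w(0)|+|w_y|\lesssim\varepsilon,\qquad|w|\lesssim e^{-3\varepsilon y/4},\qquad\int_0^\infty w\,dy=O(1).$$
Let $\mathcal N=\int_0^\infty w^2e^{cy}dy$, which is initially $O(\varepsilon_0)$. Integration by parts gives
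$$\int_0^\infty we^{cy}(w_{yy}+vw_y)\,dy=-\int_0^\infty\big|(we^{cy/2})_y\big|^2dy-\frac{c(2v-c)}4\mathcal N+O(\varepsilon^2).$$
The other terms of $\dot{\mathcal N}/2$ are $c(c-v)\int w$, $\dot c\int yw$, $\int we^{cy}S$ and $\frac12\dot c\int yw^2e^{cy}$. Each is $O(\varepsilon^2)$. Hence
$$\dot{\mathcal N}\le-\tfrac12c(2v-c)\mathcal N+O(\varepsilon^2).$$
The growth factor over $[t_0,t_2]$ is bounded, and afterwards $2v-c\ge0.7\varepsilon$. Therefore $\mathcal N=O(1)$.

By the Cauchy–Schwarz inequality, $\int_0^\infty y(\theta+1)dy=c^{-2}+O(\varepsilon^{-3/2})$. On the other hand, (11) gives
$$\frac d{dt}\int_0^\infty y(\theta+1)\,dy=1-\frac vc+O(\varepsilon).$$
The average of $1-v/c$ over a time $\varepsilon^{-7/4}$ is thus $O(\varepsilon^{1/4})$. Its derivative is $O(\varepsilon^{2-})$ by (15). Consequently
$$v=c\,[1+O(\varepsilon^{1/4-})]\qquad(t\ge t_1).\tag{31}$$

**The equation of motion.** We have $\frac d{dt}\int_0^\infty h\,dy=-q(0)$ and $\int_0^\infty h\,dy=m_\varepsilon+O(1)$. This integral varies by $O(1)$ over a time $\omega$. Equations (17) and (19) give
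$$q(0)=O(\varepsilon^{2-}),\qquad b=-\beta_1v+O(\varepsilon^{2-}).\tag{32}$$

Now take $z=c$ in (29). By (31), the square bracket equals $b+O(\varepsilon^{9/4-})$.

For $k=1$, the last two terms of (29) are $O(\varepsilon^{9/4-})$, by (27). For $k=2$, Appendix B shows that, for $t\ge t_3$,
$$b=-\beta_2v^2+O(\varepsilon^{3-}),\qquad\theta=O(\varepsilon^{2-})e^{\varepsilon|y|/2}+O(\varepsilon)e^{-\nu|y|}\quad(y<0).\tag{33}$$
The last two terms of (29) are then $O(\varepsilon^{13/4-})$.

In both cases, for $t\ge t_3$,
$$\dot m_c=\beta_kc^{k+1}[1+O(\varepsilon^{1/4-})],\qquad m_c=c^{-1}+O(1).$$
Hence $\frac d{dt}m_c^{k+2}=(k+2)\beta_k[1+O(\varepsilon^{1/4-})]$. Integrating from $t_3$ and using (30) gives $c/\varepsilon=1+O(\varepsilon^{1/4-})$. With (31), this strictly improves both provisional assumptions. They therefore hold for all times, and Theorem 2 follows. ∎

## 4. Concluding remarks

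The correction in (1) describes the memory of heat left in the solid. This heat can affect the interface only by diffusing up to a boundary that recedes as $\sqrt t$. The same type of exponent governs first passage of Brownian motion to a square-root boundary [14]. At $\Delta=1$, the layer of warm melt has thickness $1/v$, and it gains heat only because the solid forms at the temperature $-\beta_kv^k$. The exponent in (2) is therefore set by the first nonzero kinetic coefficient.

Our theorems concern data within $O(\varepsilon_0)$ of the leading-order profiles, and they do not determine the full basins of attraction. We have not treated $\Delta=1$ with $\beta_1<0$, where the simulations of [5] suggest a constant velocity. The stability proved here is one-dimensional, and it does not exclude the Mullins–Sekerka instability to transverse perturbations [15].

## Appendix A. Estimates for a slow interface

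We prove the Lemma, using the standard theory of analytic semigroups [16] and local parabolic estimates [17]. Let $Q=1-p(p,\cdot)/I$. Equation (11) is equivalent to $u_t=\mathcal Au+\mathcal R$, together with (12), where
$$\mathcal Au=\big(-\alpha^{-1}(H\psi+Qg\theta),\ \theta_{yy}-\alpha^{-1}(H\psi+g\theta)\big),$$
$$\mathcal R=v(Q\psi_y,\theta_y)-\alpha^{-1}(QN,N).$$
We work with bounded uniformly continuous functions whose first component is orthogonal to $p$.

### A.1. The linear evolution

We claim that, for some $\delta_0>0$ and all nonzero $\lambda$ with $|\arg\lambda|\le\pi/2+\delta_0$,
$$\|(\lambda-\mathcal A)^{-1}\mathbf f\|_*\lesssim K_\lambda\equiv\min\big(|\lambda|^{-1/2}\|\mathbf f\|_\infty,\ |\lambda|^{-1}\|\mathbf f\|_*,\ \|\mathbf f\|_1+\|\mathbf f\|_\infty\big).\tag{A.1}$$
With $v_0=-(gp,\theta)/(\alpha I)$ and $\mathbf f=(f_1,f_2)$, the resolvent equations are
$$(\alpha\lambda+H)\psi=\alpha f_1-Qg\theta,\qquad(\lambda-\partial_y^2)\theta=f_2-f_1+\lambda\psi+v_0p.$$
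If $g$ is replaced by zero, the system is triangular and is invertible for $\lambda\notin(-\infty,0]$. The terms containing $g$ are relatively compact. Thus injectivity implies invertibility.

*Small $\lambda$.* Let $|\arg\lambda|\le3\pi/4$. The operator $G_\lambda=(\lambda-\partial_y^2)^{-1}$ has kernel $e^{-\sqrt\lambda|y|}/(2\sqrt\lambda)$. From this kernel,
$$(gp,G_\lambda p)=\frac j{2\sqrt\lambda}+O(1),\qquad\|(G_\lambda p)'\|_\infty\lesssim1,$$
$$|\lambda|^{1/2}|(gp,G_\lambda f_i)|+\|(G_\lambda f_i)'\|_\infty+\|f_1\|_\infty\lesssim K_\lambda.$$
We solve the second resolvent equation and insert the result into the definition of $v_0$. Since $j\ne0$, we obtain
$$|v_0|+\|\theta_y\|_\infty\lesssim K_\lambda+|\lambda|^{1/2}\|\psi\|_\infty.$$
The definition of $v_0$ also gives $|\theta(0)|\lesssim|v_0|+\|\theta_y\|_\infty$. Since $H$ is invertible on the complement of $p$,
$$\|\psi\|_{C^1}\lesssim\|f_1\|_\infty+|\theta(0)|+\|\theta_y\|_\infty.$$
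For small $\lambda$, these inequalities prove injectivity and (A.1).

*Other values of $\lambda$.* Suppose that $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$ and $\mathbf f=0$. Then $\Psi=\psi+v_0p/\lambda$ satisfies
$$(\alpha\lambda+H)\Psi=-g\theta,\qquad\theta=\lambda G_\lambda\Psi.$$
Since $g$ decays exponentially, $\Psi\in L^2$. Condition (S) gives $\Psi=0$, and hence $u=0$. By compactness, the resolvent is bounded in a slightly larger sector on any fixed annulus.

The principal part of $\mathcal A$ is $\mathbb D\partial_y^2$, where $\mathbb D$ is lower triangular with eigenvalues $1/\alpha$ and $1$. Its resolvent $\mathcal G$ has kernel $\frac12(\lambda\mathbb D)^{-1/2}\exp(-|y|\sqrt{\lambda\mathbb D^{-1}})$. For $|\lambda|$ bounded below, $\mathcal G$ satisfies (A.1) and has norm $O(|\lambda|^{-1})$ on $L^\infty$.

The remainder $\mathcal B=\mathcal A-\mathbb D\partial_y^2$ obeys $\|\mathcal Bu\|_\infty\lesssim\min(\|u\|_\infty,\|u\|_*)$. A Neumann series therefore gives the first bound of (A.1) for large $\lambda$. For $|\lambda|$ bounded below, the first bound implies the third. It implies the second through the identity
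$$(\lambda-\mathcal A)^{-1}=\mathcal G+(\lambda-\mathcal A)^{-1}\mathcal B\mathcal G.$$
In this argument the constraint may be dropped, because $\lambda(\psi,p)=(f_1,p)$. This proves (A.1).

Contour integration now gives, for all $t>0$ and $n\ge0$,
$$\|(t\partial_t)^ne^{t\mathcal A}\mathbf f\|_*\lesssim_n\min\big(t^{-1/2}\|\mathbf f\|_\infty,\ \|\mathbf f\|_*,\ t^{-3/4}(\|\mathbf f\|_1+\|\mathbf f\|_\infty)\big).\tag{A.2}$$
The last bound is the geometric mean of the rates $t^{-1/2}$ and $t^{-1}$.

### A.2. Proof of (14)

The system has a local solution, which continues as long as it is bounded. The implicit function theorem defines $R$ as long as $\psi$ is small. In this subsection, $K$ and the implied constants do not depend on $M$ or $Z$ until $Z$ is fixed.

Suppose provisionally that $\|u\|_*\le Z\varepsilon$ for a large constant $Z\ge M$. Suppose also that $\theta$ lies in small fixed neighbourhoods of $[-\Delta,0]$ for $y>0$ and of $[-\Pi,0]$ for $y<0$. Then (12) gives $|v|\lesssim Z\varepsilon$.

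The equation for $\psi$ can be written as
$$\alpha(\psi_t-v\psi_y)-\psi_{yy}+\psi\int_0^1F_\phi(\Phi+z\psi,\theta)\,dz=-\alpha vp-F(\Phi,\theta)+F(\Phi,0).$$
The right side is $O(Z\varepsilon e^{-\nu|y|})$. Outside a fixed interval, the integral is at least $3\nu^2$. The maximum principle gives $|\psi|\lesssim Z\varepsilon e^{-\nu|y|}$. Since
$$|N|\lesssim\psi^2+|\psi\theta|+e^{-2\nu|y|}\theta^2,\qquad|\theta|\le Z\varepsilon(1+|y|),$$
it follows that $\|N\|_1+\|N\|_\infty\lesssim Z^2\varepsilon^2$.

Apply Duhamel's formula from the time $\max(t_0,\,t-\delta\varepsilon^{-2})$, with $\delta$ small. The values of $\varepsilon$ on this interval are comparable, because $|\dot\varepsilon|\lesssim\varepsilon^3$. For the initial term, use the second bound of (A.2) if the starting time is $t_0$, and the first otherwise. Use the first bound for the transport term and the third for $N$. We have $|v|\le2\varepsilon$ after $t_2$, and $t_2-t_0=2(\varepsilon_0\ln\varepsilon_0)^{-2}$. Therefore
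$$\frac{\|u\|_*}{\varepsilon}\le K\Big(M+\delta^{-1/2}+\delta^{1/2}Z+\frac{Z^2}{|\ln\varepsilon_0|}+Z^2\varepsilon_0^{1/2}\Big).$$
Choose $\delta$ small, then $Z$ large, and then $\varepsilon_0$ small. The right side is then less than $Z/2$.

Next, apply local Sobolev estimates on unit cylinders, first to $\psi$ and then to $\theta$. They give Hölder norms $O(\varepsilon e^{-\nu|y|})$ and $O(\varepsilon(1+|y|))$, respectively. By (12), the Hölder norm of $v$ is $O(\varepsilon)$. Schauder estimates for $\psi$ now give the remaining bounds in (14). By (6), they hold up to $t_0$.

Finally, apply the barrier $K\varepsilon_0(2-e^{-\nu|y|})$ to $\mathcal P\theta=S$ on each half-line. It keeps $\theta$ within $O(\varepsilon_0)$ of $[-\Delta,0]$ or $[-\Pi,0]$. Both provisional bounds have been improved, which proves (14) and the continuation statements.

### A.3. Proof of (15)

For $t\ge t_0+1$, interior estimates for (3) bound all derivatives of $\phi$, $\theta$ and $v$. The functions $\phi$ and $1-\phi$ solve homogeneous linear parabolic equations with smooth bounded coefficients. Hence every derivative of $\psi$ is $O(e^{-\nu|y|})$.

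Fix $t\ge t_1$. Put $t'=t-\omega(t)/2$, and let $\mathcal D=\tau\partial_\tau$ for $0<\tau\le\omega(t)/2$. We use the familiar device of rescaling time in Duhamel's formula:
$$u(t'+\tau)=e^{\tau\mathcal A}u(t')+\tau\int_0^1e^{\tau(1-z)\mathcal A}\mathcal R(t'+\tau z)\,dz.$$
Assume inductively that $\|\mathcal D^iu\|_*\lesssim\varepsilon$ for $i<n$.

For $|y|>K_n|\ln\varepsilon|$, with $K_n$ large, exponential decay makes $\mathcal D^nN=O(\varepsilon^2)$. On the remaining interval, $|\mathcal D^i\theta|\lesssim|\ln\varepsilon|\,\|\mathcal D^iu\|_*$. The function $N$ is a sum of smooth multiples of $\psi^2$, $\psi\theta$ and $\theta^2$, the last with an exponentially decaying coefficient. Leibniz's rule and (12) therefore give
$$|\mathcal D^nv|\lesssim\varepsilon+\|\mathcal D^nu\|_*,\qquad\|\mathcal D^n\mathcal R\|_\infty\lesssim\omega^{-1/2}(\varepsilon+\|\mathcal D^nu\|_*).$$
Applying $\mathcal D^n$ to Duhamel's formula and using (A.2), we find
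$$\|\mathcal D^nu\|_*(\tau)\lesssim\varepsilon+\omega^{-1/2}\int_0^\tau(\tau-\tau')^{-1/2}\|\mathcal D^nu\|_*(\tau')\,d\tau'.$$
The singular Gronwall inequality gives $\|\mathcal D^nu\|_*\lesssim\varepsilon$. Evaluating at $\tau=\omega/2$ proves (15). ∎

## Appendix B. Next-order contribution at unit supercooling

Let $\Delta=1$ and $\beta_1=0$. We prove (33) under the provisional assumptions of section 3.4.

On $y<0$ we have $\mathcal P\vartheta=\psi_t+U_t$. For $t\ge t_2$ this is $O(\varepsilon^{2-})e^{\nu y/2}$, by (15) and (16). The boundary value is $b=O(\varepsilon^{2-})$, by (32). At time $t_2$, $\vartheta$ obeys the second bound of (27). We may thus use the barrier (28) with
$$\Lambda=K\Big[\varepsilon^{2-\delta}+\varepsilon_0\exp\Big(-\frac1{10}\int_{t_2}^t\varepsilon^2dt'\Big)\Big].$$
For $t\ge(t_0+t_3)/2$, the exponential is smaller than every power of $\varepsilon$. Hence
$$\vartheta=O(\varepsilon^{2-})e^{\varepsilon|y|/2}\qquad(y<0).\tag{B.1}$$
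Since $U=O(\varepsilon e^{\nu y})$ there, this proves the second part of (33).

Equation (29) now gives $\dot m_\varepsilon=O(\varepsilon^{3-})$. Moreover,
$$\int_0^\infty h\,dy=m_\varepsilon-\Gamma_-(0)+O(\varepsilon^{1-}).$$
A second use of (17) shows that $q(0)$, and therefore $\sigma$, is $O(\varepsilon^{3-})$ for $t\ge t_3$.

Because $\beta_1=0$, there is a unique decaying function $\Phi_1$ such that
$$H\Phi_1=g\Gamma_--\alpha p,\qquad(\Phi_1,p)=0.\tag{B.2}$$
Equations (11), (15) and (18) give $H(\psi-v\Phi_1)=O(\varepsilon^{2-})$ uniformly in $y$. Thus $\psi-v\Phi_1=O(\varepsilon^{2-})$ in $L^\infty$, and also in $L^1$ by exponential decay. Expanding $U$ in (18), we obtain
$$\theta=b-v\Gamma_-+v^2\int_{-\infty}^y(\Gamma_-+\Phi_1)+O(\varepsilon^{3-})(1+|y|)^3.$$
Substitution into (12) gives $b=-\beta_2v^2+O(\varepsilon^{3-})$, where
$$j\beta_2=\alpha(\Phi_1,p')+\Big(p,\ g\int_{-\infty}^y(\Gamma_-+\Phi_1)+\tfrac12F_{\phi\phi}\Phi_1^2-F_{\phi\theta}\Phi_1\Gamma_-+\tfrac12F_{\theta\theta}\Gamma_-^2\Big).$$
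The derivatives of $F$ are evaluated at $(\Phi,0)$. This completes the proof of (33).

To simplify the coefficient, differentiate (B.2) and pair the result with $\Phi_1$. This gives $\frac12(pF_{\phi\phi},\Phi_1^2)=(\Phi_1',g\Gamma_--\alpha p)$. Using also $g'=-pF_{\phi\theta}$, we arrive at
$$j\beta_2=\Big(\Phi_1,\ 2\alpha p'-g(1-\Phi)+\int_y^\infty gp\Big)+\Big(p,\ g\int_{-\infty}^y\Gamma_-+\tfrac12F_{\theta\theta}\Gamma_-^2\Big).\tag{B.3}$$

For the model (4), we have $p=\Phi(1-\Phi)$, $g=\kappa p$, $I=1/6$, $j=\kappa/6$ and $(gp,\Gamma_-)=5\kappa/36$. This gives $\beta_1$ in (5). At $\alpha=5\kappa/6$, write $\Phi_1=-p\varrho$. Integrating (B.2) once yields
$$\varrho_y=\frac{\kappa\,[(3-2\Phi)\ln\Phi+1-\Phi]}{6(1-\Phi)^2}.$$
Put $\Xi=\int_y^\infty p^2=\Phi^2/2-\Phi^3/3$. After integration by parts, (B.3) becomes
$$\beta_2=5\int_0^1p\varrho_y\,d\Phi+6\int_0^1\frac{\Xi\varrho_y}{\Phi}\,d\Phi-6\int_0^1\frac{\Xi\ln\Phi}{p}\,d\Phi.$$
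The three terms, with their prefactors and signs, equal
$$\frac{5\kappa}6\Big(1-\frac{\pi^2}6\Big),\qquad\frac\kappa6\Big(2-\frac{\pi^2}2\Big),\qquad\frac{\pi^2-3}6.$$
Their sum is the value in (5). For $\kappa<1$ it exceeds $(12-\pi^2)/18>0$.

## Appendix C. Stability of the equilibrium interface

Let $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$, and $J=\lambda(\lambda-\partial_y^2)^{-1}$. The Fourier multiplier $\hat J(\xi)=\lambda/(\lambda+\xi^2)$ has modulus at most $1$, and this modulus decreases with $|\xi|$. Unmarked norms below are $L^2$ norms. Write a solution of the equation in (S) as $\Psi=c_0p+\Psi_\perp$, with $\Psi_\perp\perp p$. Then
$$(\alpha\lambda+H)\Psi_\perp=-QgJ\Psi,\qquad c_0\alpha\lambda I+(gp,J\Psi)=0.\tag{C.1}$$

**The quartic model.** Here $H=-\partial_y^2+1-\frac32\operatorname{sech}^2(y/2)$, whose spectrum is $\{0,3/4\}\cup[1,\infty)$. Also $\|g\|_\infty\le1/4$. The first equation of (C.1) gives
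$$\|\Psi_\perp\|\le\tfrac13\big(|c_0|\|Jp\|+\|\Psi_\perp\|\big).$$
A nonzero solution can therefore be normalized by $c_0=1$, and then $\|\Psi_\perp\|\le\frac12\|Jp\|$. The second equation gives
$$|\alpha\lambda I+\kappa(p^2,Jp)|\le\tfrac\kappa2\|Jp^2\|\,\|Jp\|.\tag{C.2}$$

Since $p^2=(p-p'')/6$, its Fourier transform is $(1+\xi^2)\hat p/6$. The number $1$ and all the numbers $1/(\lambda+\xi^2)$ lie in one closed quadrant. Using $|\hat J|\ge|\hat J|^2$, we see that the left side of (C.2) is at least $\kappa\|Jp\|^2/(6\sqrt2)$.

On the other hand, $|\hat J|^2$ decreases with $|\xi|$, while $(1+\xi^2)^2$ increases. Chebyshev's integral inequality for the measure $|\hat p|^2d\xi$ gives
$$\frac{\|Jp^2\|^2}{\|Jp\|^2}\le\frac{\|p^2\|^2}{\|p\|^2}=\frac3{70}.$$
Thus (C.2) would imply $1/72\le3/280$, which is false. This proves (S) for all $\alpha>0$.

**General $f$ and large $\alpha$.** Since $\|(\alpha\lambda+H)^{-1}\|\le1/(\alpha|\lambda|)$, a nonzero solution requires $|\lambda|\le\|g\|_\infty/\alpha$. So $\lambda$ is small. The kernel of $J$ gives
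$$\|Jp\|_\infty\lesssim|\lambda|^{1/2},\qquad\|J\Psi_\perp\|_\infty\lesssim|\lambda|^{1/4}\|\Psi_\perp\|.$$
The first equation of (C.1) then yields $\|\Psi_\perp\|\lesssim|c_0||\lambda|^{1/2}$, with a constant independent of $\alpha$. Hence $c_0\ne0$, and the second equation becomes
$$\alpha I\lambda+\tfrac12j\sqrt\lambda=O(|\lambda|^{3/4}).$$
This is impossible for small $\lambda$, because $j>0$ and the arguments of $\lambda$ and $\sqrt\lambda$ differ by at most $\pi/4$. ∎

## References

[1] Langer J S 1980 *Rev. Mod. Phys.* **52** 1

[2] Collins J B and Levine H 1985 *Phys. Rev. B* **31** 6119

[3] Kobayashi R 1993 *Physica D* **63** 410

[4] Caginalp G and Nishiura Y 1991 *Quart. Appl. Math.* **49** 147

[5] Löwen H, Bechhoefer J and Tuckerman L S 1992 *Phys. Rev. A* **45** 2399

[6] Hiraizumi M and Sasa S 2021 Perturbative solution of a propagating interface in the phase field model, arXiv:2103.13638

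[7] Hiraizumi M, Ohta H and Sasa S 2021 Phase growth with heat diffusion in a stochastic lattice model, arXiv:2110.15605

[8] Marder M 1992 *Phys. Rev. A* **45** R2158

[9] Charach Ch and Zaltzman B 1993 *Phys. Rev. E* **47** 1230

[10] Hilhorst D, Roscani S and Rybka P 2024 Convergence of solutions of a one-phase Stefan problem with Neumann boundary data to a self-similar profile, arXiv:2402.01625

[11] Blore T, Flynn D G M and Hambly B 2025 Particle systems and the supercooled Stefan problem with non-integrable initial data, arXiv:2507.16703; see also arXiv:2611.17200

[12] Caginalp G and Chen X 1998 *Eur. J. Appl. Math.* **9** 417

[13] Karma A and Rappel W-J 1996 *Phys. Rev. E* **53** R3017; 1998 *Phys. Rev. E* **57** 4323

[14] Breiman L 1967 First exit times from a square root boundary, *Proc. Fifth Berkeley Symp. on Mathematical Statistics and Probability* vol 2, part 2, p 9

[15] Mullins W W and Sekerka R F 1964 *J. Appl. Phys.* **35** 444

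[16] Lunardi A 1995 *Analytic Semigroups and Optimal Regularity in Parabolic Problems* (Basel: Birkhäuser)

[17] Ladyzhenskaya O A, Solonnikov V A and Ural'tseva N N 1968 *Linear and Quasilinear Equations of Parabolic Type* (Providence: American Mathematical Society)
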